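\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{prop}{{\sc Proposition}}
\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{defn}{{\sc Definition}}
\newenvironment{proof}{\noindent{\sl Proof\/}:\enspace}{\hfill$\blacksquare$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}}

\begin{document}

\title{\textbf{Symmetric reduced form voting\\ with many alternatives and types}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the interim allocation probabilities of symmetric voting rules with $n$ agents, $m$ alternatives, $d$ types and any exchangeable prior. The characterizing inequalities are indexed by score tables that are determined by their ties, and none can be dropped if the prior has full support. For $m=d=2$ they are the $2(n+1)$ inequalities of Lang and Mishra (2024). With two types, there are exactly $(2^m-2)(n-1)+2m$ of them. For all fixed $m\ge2$ and $d\ge3$, their number is asymptotic to a positive constant times $n^{(d-1)(d(m-1)-1)}$, and so is the number of extreme points. For three candidates and single-choice ballots, the two numbers are asymptotic to $9n^{10}/(2048\pi^4)$ and $n^{10}/(128\pi^4)$.
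\end{abstract}

\section{Introduction}

A designer whose objective and constraints depend only on interim allocation probabilities would like to optimize over these probabilities directly. To do so, she must know which of them come from a mechanism. Border (1991) answers this for single object auctions. Lang and Mishra (2024) answer it for symmetric voting with $n$ agents, two alternatives and two types, where $2(n+1)$ linear inequalities suffice. Their model leaves out a third candidate, indifference and intensity of preference. We therefore ask: {\sl what replaces their inequalities in a general symmetric voting problem, and how many inequalities are needed?}

We allow any number $m$ of alternatives and any number $d$ of types. A {\sl score table} says how many points each type gives to each alternative. No voting rule has a higher expected score than one that always picks a top scorer, so every table yields a necessary inequality. We call a table {\sl rigid} if its ties for first place determine it up to normalization. The inequalities of the rigid tables characterize implementability under every exchangeable prior. Under full support they form the unique minimal system, and the extreme points are the scoring rules without ties.

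Our main result determines the size of this system. With two types it is linear in $n$ for every $m$. With $d\ge3$ types it is
\[
(c_{m,d}+o(1))\,n^{(d-1)(d(m-1)-1)},\qquad c_{m,d}>0 .
\]
The number of extreme points obeys the same law with its own constant. For three candidates, the exponent is $10$ if agents name their favorite and $55$ if they report strict rankings. In the first case we also find both constants in closed form. Imposing unanimity or Pareto efficiency does not change the leading term of the number of inequalities.

The literature is discussed in Section \ref{sec:lit}, but three comparisons belong here. Goeree and Kushnir (2023) describe reduced forms through support functions, which amounts to one inequality for every table. Selecting the rigid ones is a standard polyhedral argument; the work lies in counting them. Onn and Schulman (2001) give an upper bound for vertices of partition polytopes, which has the above order in our setting. Finally, Gopalan, Nisan and Roughgarden (2018) rule out tractable characterizations for asymmetric public projects under a complexity assumption. Our results show unconditionally how large a characterization must be once symmetry is imposed.

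Section \ref{sec:model} sets up the model and Section \ref{sec:red} contains the characterization. The counting theorems are in Section \ref{sec:large}, and Section \ref{sec:unan} adds unanimity. All proofs are in Appendix \ref{sec:app}.

\section{The model}
\label{sec:model}

There are $n\ge2$ agents, a set $A=\{1,\ldots,m\}$ of alternatives and a set $T=\{1,\ldots,d\}$ of types, with $m,d\ge2$. A type may be a favorite alternative, a ranking, an approval set or a utility vector. A type profile is summarized by its {\sl count vector} $k$, where $k_t$ is the number of agents of type $t$. Let
\[
K=\Big\{k\in\Z_+^d:\sum_t k_t=n\Big\}.
\]

{\sc Exchangeable prior.} The prior is invariant under permutations of the agents, so it is given by the probabilities $B(k)$ of the count vectors. It has {\sl full support} if $B(k)>0$ for all $k\in K$. The marginal probability of type $t$ is $p(t)=\frac1n\sum_k k_tB(k)$, which we take to be positive.

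{\sc Voting rule.} A (symmetric) voting rule $q$ assigns a lottery $q(\cdot|k)$ over $A$ to each $k\in K$. An agent of type $t$ then expects alternative $a$ with probability
\begin{equation}\label{eq:Q}
Q(a|t)=\frac1{np(t)}\sum_{k\in K}k_t\,q(a|k)B(k).
\end{equation}

\section{Reduced form implementation}
\label{sec:red}

Throughout, $Q$ denotes a real matrix with $\sum_aQ(a|t)=1$ for every $t$. Non-negativity constraints are counted among the inequalities.

\begin{defn}
$Q$ is {\bf reduced form implementable} if (\ref{eq:Q}) holds for some voting rule $q$.
\end{defn}

A {\sl score table} is a tuple $w=(w_a)_{a\in A}$ of {\sl rows} $w_a\in\R^d$. Type $t$ gives $w_a(t)$ points to $a$, so the total of $a$ at $k$ is $w_a\cdot k$. The chosen alternative never has more than the highest total. Hence every implementable $Q$ satisfies
\begin{equation}\label{eq:main}
n\sum_{t\in T}\sum_{a\in A}p(t)\,w_a(t)\,Q(a|t)\ \le\ \sum_{k\in K}B(k)\max_{a\in A}w_a\cdot k .
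\end{equation}
Adding one vector to all rows gives an equivalent inequality. So we work in the space $W$ of tables with $w_m=0$, and we put
\[
L=\dim W-1=d(m-1)-1 .
\]

For a pair $e=\{a,b\}$ with $a<b$, write $w_e=w_a-w_b$. We call $(k,e)$ a {\sl tie} of $w$ if both members of $e$ have the highest total at $k$. The {\sl equation} of this tie is $v_e\cdot k=0$, in the unknown $v\in W$.

\begin{defn}
A nonzero $w\in W$ is {\bf rigid} if its multiples are the only solutions of the equations of its ties. Rigid tables that are positive multiples of each other are identified. A {\bf strict scoring rule} is a voting rule that chooses the top scorer of some table without ties.
\end{defn}

A {\sl basis} of a rigid table is an ordered list of $L$ of its ties with independent equations. By Cramer's rule the table is, up to sign, the vector of signed maximal minors of these equations. So the rigid tables form a finite list of integer tables that does not depend on the prior.

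\begin{theorem}\label{theo:main}
Fix any exchangeable prior.
\begin{enumerate}
\item $Q$ is reduced form implementable if and only if (\ref{eq:main}) holds for every rigid table $w$.
\item The implementable $Q$ form the convex hull of the reduced forms of the strict scoring rules.
\item Under full support, the rigid tables correspond one-to-one to the facets of this polytope, and the strict scoring rules to its extreme points.
\end{enumerate}
\end{theorem}

Let $F(n)$ be the number of rigid tables and $V(n)$ the number of strict scoring rules. Under full support, $F(n)$ is the least number of linear inequalities in $Q$ that characterize implementability.

For an example, let $m=d=3$ and take the plurality table, in which type $t$ gives one point to alternative $t$. Then (\ref{eq:main}) reads
\[
n\sum_tp(t)Q(t|t)\le\sum_kB(k)\max_tk_t .
\]
The pair $\{a,b\}$ ties when $k_a=k_b\in[n/3,n/2]$. If this interval contains just one integer, there are three equations, fewer than $L=5$. If it contains two, each $v_e$ must be a multiple of $w_e$, and the three multipliers must agree. So the plurality inequality is needed exactly when $n=6$ or $n\ge8$.

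With two types, the rigid tables are easy to list. Write $Q(S|t)=\sum_{a\in S}Q(a|t)$.

\begin{theorem}\label{theo:two}
If $d=2$, the inequalities of the rigid tables are $Q(a|t)\ge0$ for all $a,t$, and
\begin{equation}\label{eq:two}
(n-j)p(1)Q(S|1)-j\,p(2)Q(S|2)\le\sum_{k:\,k_1\ge j}(k_1-j)B(k)
\end{equation}
for all $\emptyset\ne S\subsetneq A$ and $j\in\{1,\ldots,n-1\}$. Thus $F(n)=(2^m-2)(n-1)+2m$.
\end{theorem}

For $m=2$ this is Theorem 1 of Lang and Mishra (2024). For larger $m$, it says that their test should be applied to every split of $A$ into two blocks.

\section{Large economies}
\label{sec:large}

A rigid table is determined, up to finitely many choices, by $L$ count vectors. Hence $F(n)=O(n^{(d-1)L})$. By Theorem \ref{theo:two}, this bound is far too large when $d=2$ and $m\ge3$. Our main result is that it has the right order as soon as there is a third type, and that the ratio converges.

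\begin{theorem}\label{theo:count}
Fix $m\ge2$ and $d\ge3$, and let $\kappa=(d-1)(d(m-1)-1)$. There are constants $0<c_{m,d}\le c'_{m,d}<\infty$ such that, as $n\to\infty$,
\[
F(n)=(c_{m,d}+o(1))\,n^{\kappa}\qquad\text{and}\qquad V(n)=(c'_{m,d}+o(1))\,n^{\kappa}.
\]
All but a fraction $O(n^{-d(d-1)})$ of the rigid tables have $m$ distinct rows.
\end{theorem}

The difficulty is that one table may have many bases. If a pair ties at two count vectors, it also ties at every count vector between them, and such forced ties affect the constants. When $m\ge3$, the ties of some pairs could also produce further ties of another pair by arithmetic coincidence. The main step of the proof, Lemma \ref{lem:simple}, shows that these coincidences are negligible.

Two remarks help to interpret the theorem.

\begin{itemize}
\item {\bf No reduction to fewer alternatives.} An inequality obtained by merging alternatives has a table with repeated rows. With three or more types, such inequalities make up a vanishing share of those required.

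\item {\bf The cost of the reduced form.} A voting rule has only $O(n^{d-1})$ entries, so implementability can be decided by a linear program of that size. Theorem \ref{theo:count} shows that eliminating the ex-post variables raises the number of constraints to the power $L$.
\end{itemize}

\subsection{Application: three candidates}

Let $m=d=3$, as when each agent names one of three candidates. Take five count vectors such that the line through $k^1,k^2$ strictly separates $k^5$ from $k^3,k^4$, and the line through $k^3,k^4$ strictly separates $k^5$ from $k^1,k^2$. For any labeling $a,b,c$ of the candidates, the table
\begin{equation}\label{eq:tripod}
w_a\cdot k=0,\qquad
w_b\cdot k=\frac{\det(k^1,k^2,k)}{\det(k^1,k^2,k^5)},\qquad
w_c\cdot k=\frac{\det(k^3,k^4,k)}{\det(k^3,k^4,k^5)}
\end{equation}
is rigid once normalized. It has ties of $\{a,b\}$ at $k^1,k^2$, of $\{a,c\}$ at $k^3,k^4$, and of $\{b,c\}$ at $k^5$.

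\begin{theorem}\label{theo:three}
If $m=d=3$, all but a vanishing fraction of the rigid tables have the form (\ref{eq:tripod}), and
\[
F(n)\sim\frac{9\,n^{10}}{2048\,\pi^4},\qquad V(n)\sim\frac{n^{10}}{128\,\pi^4}.
\]
\end{theorem}

For general $m$ and $d$, our proof gives the constants as limits of finite-dimensional integrals. It gives neither a closed form nor a rate of convergence.

\section{Unanimity constraints}
\label{sec:unan}

Suppose that $q(\cdot|k)$ must be supported on a given nonempty set $A(k)\subseteq A$, and that $A(k)=A$ whenever every type is present at $k$. If each alternative is the unique favorite of some type, both unanimity and ex-post Pareto efficiency are constraints of this kind.

\begin{prop}\label{prop:unan}
Let $n>d$. Theorem \ref{theo:main} holds for constrained voting rules, with highest totals and ties at $k$ taken within $A(k)$. If $d\ge3$, the number of inequalities is $F(n)+O(n^{\kappa-1})$.
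\end{prop}

\section{Relation to the literature}
\label{sec:lit}

The closest paper is Lang and Mishra (2024), from which we take the model and the question. They also treat strategy-proof rules, which we do not. Lang (2022) allows many public alternatives but only two agents. The description of extreme reduced forms by weighted welfare maximizers, which is part 2 of Theorem \ref{theo:main} in our setting, is known in general; see Cai, Daskalakis and Weinberg (2012) and Goeree and Kushnir (2023).

Up to scaling, our polytope is the partition polytope of the vectors $B(k)k$. Brandenburg, Loho and Mont\'ufar (2024) study the same construction and its normal fan under the name of activation polytope. For $M$ vectors in $\R^d$ and $m$ parts, Onn and Schulman (2001) bound the number of vertices by $O(M^{d(m-1)-1})$, and Aviran and Onn (2002) construct examples with $\Omega(M^{\lfloor(d-1)/2\rfloor m})$ vertices. By Theorem \ref{theo:count}, count vectors attain the order of the upper bound.

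For $m=2$, our counts concern threshold functions on a grid and the hyperplanes it spans. There is then only one pair, and Lemma \ref{lem:simple} is vacuous. Planar threshold functions are counted by Koplowitz, Lindenbaum and Bruckstein (1990), and lattice lines by Kranakis and Pocchiola (1994). The device of counting a line through pairs of neighboring lattice points, used for Theorem \ref{theo:three}, comes from that literature. Our proofs also use the sieve of Ekedahl (1991) and Poonen (2003), a theorem of Greene and Zaslavsky (1983), and the edge-by-edge argument of the graph counting lemma (Lov\'asz and Szegedy, 2006).

The contrast between two and three types has familiar relatives. The sufficiency of the inequalities in Theorem \ref{theo:two} also follows from the theorem of Blackwell (1953) that two-action problems suffice to compare two-state experiments. Johansen (1974) shows that extremal convex functions, which have a single kink on the line, are dense in the plane.

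\appendix

\section{Missing proofs}
\label{sec:app}

\subsection{Proof of Theorem \ref{theo:main}}

\begin{proof}
Put $\xi_a(t)=np(t)Q(a|t)$. Let $k^{(a)}$ be the table with row $a$ equal to $k$ and all other rows zero. The implementable $\xi$ form the Minkowski sum
\[
\mathcal P=\sum_{k\in K}B(k)\,\mathrm{conv}\{k^{(a)}:a\in A\},
\]
and the right side of (\ref{eq:main}) is the maximum of $\langle w,\xi\rangle$ over $\mathcal P$. Each vertex is the unique maximizer for an open set of tables, and this set contains a table without ties. This proves part 2.

Assume full support. A rule maximizes $\langle w,\xi\rangle$ exactly when it chooses only top scorers. So the maximizing face is parallel to the span of the vectors $k^{(a)}-k^{(b)}$ over the ties $(k,\{a,b\})$ of $w$. Its dimension is therefore the rank of the tie equations. Taking $w=0$ gives $\dim\mathcal P=L+1$, because $K$ spans $\R^d$. Hence $\mathcal P$ has full dimension in the affine space defined by $\sum_aQ(a|t)=1$, and its outer facet normals in $W$ are exactly the rigid tables. A table without ties has a unique maximizing rule, so distinct strict scoring rules give distinct vertices. This proves parts 1 and 3 under full support.

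Now let $\xi$ satisfy the inequalities for an arbitrary prior $B$. Take a full support prior $B'$ and a point $\xi'$ implementable under $B'$. The equations and inequalities are linear in $(\xi,B)$. So $(1-\theta)\xi+\theta\xi'$ is implemented by some $q_\theta$ under $(1-\theta)B+\theta B'$, for every $\theta\in(0,1)$. A limit point of $q_\theta$ as $\theta\to0$ implements $\xi$ under $B$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:two}}

\begin{proof}
Regard each total as an affine function of $k_1\in\{0,\ldots,n\}$. Let $w^{S,j}$ be the table with total $k_1-j$ for $a\in S$ and $0$ for $a\notin S$.

Let $w$ be rigid. If all its ties were between equal rows, we could add any vector of $\R^2$ to one class of equal rows and still solve the tie equations. So at some $k_1=j$ there is a tie between totals with slopes $s<s'$. Let $S$ be the set of alternatives with slope above $s$. Comparing with the total of slope $s$, a member of $S$ can be on top only if $k_1\ge j$. Comparing with the total of slope $s'$, a non-member can be on top only if $k_1\le j$. Thus every tie between $S$ and its complement is at $j$, and $w^{S,j}$ solves all tie equations of $w$. Up to normalization, $w$ is then $w^{S,j}$ or $w^{A\setminus S,j}$.

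If $1\le j\le n-1$, the members of each block of $w^{S,j}$ tie at two or more points, and the blocks tie at $j$. So $w^{S,j}$ is rigid, and its inequality is (\ref{eq:two}). For $j=0$ the solution space has dimension $m-|S|$, and for $j=n$ it has dimension $|S|$. The cases of dimension one give $Q(a|1)\ge0$ and $Q(a|2)\ge0$. All these tables are distinct.
\end{proof}

\subsection{Lemmas for Theorem \ref{theo:count}}

Let $r=d-1\ge2$ and $M=|K|\sim n^r/r!$, so that $\kappa=rL$. Let $\Delta$ be the unit simplex in $\R^d$, with Lebesgue measure in the first $r$ coordinates.

A {\sl pattern} is a sequence $(e_1,\ldots,e_L)$ of pairs. Given a pattern, put $J_e=\{j:e_j=e\}$ and $s_e=|J_e|$. A {\sl list} is a pattern together with $(k^1,\ldots,k^L)\in K^L$. A list is a basis of at most two rigid tables. Let $\beta(w)$ be the number of bases of a rigid table $w$.

Call a table {\sl separated} if its rows are distinct. A rigid table with $w_a=w_b$ is determined within that subspace, up to sign, by $L-d$ of its ties. Hence
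\begin{equation}\label{eq:nonsep}
\text{only $O(M^{L-d})$ rigid tables are not separated.}
\end{equation}

Fix a pattern. For $x=(x^1,\ldots,x^L)\in\Delta^L$, let $w(x)\in W$ be the vector of signed maximal minors of the equations $v_{e_j}\cdot x^j=0$. It is polynomial in $x$, and it is nonzero exactly when the equations are independent. Call $x$ {\sl admissible} if every $x^j$ is interior to $\Delta$ and $w(x)$ is separated. Call the pattern {\sl proper} if an admissible $x$ exists. In that case the admissible points form an open set of full measure, and $s_e\le r$ for all $e$. Every basis of a separated table has a proper pattern.

For a rigid $w$, let $E_e(w)$ be the span of those $k$ for which $(k,e)$ is a tie. Then $\sum_e\dim E_e(w)\ge L$. Call $w$ {\sl simple} if it is separated and equality holds. For a simple table, the spaces of equations belonging to different pairs form a direct sum. Its bases are thus obtained by choosing, for each $e$, ties that form a basis of $E_e(w)$. Also, no three alternatives are on top at the same $k$, since their three equations would be dependent.

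The {\sl index} $g(k^1,\ldots,k^s)$, for $2\le s\le r$, is the greatest common divisor of the maximal minors of the $(s-1)\times r$ matrix formed by the first $r$ coordinates of $k^2-k^1,\ldots,k^s-k^1$. For $s\le1$ put $g=1$. If the $k^j$ are independent, Cramer's rule shows that every $y\in K$ in their span has the form
\begin{equation}\label{eq:index}
y=\sum_j\lambda_jk^j,\qquad\sum_j\lambda_j=1,\qquad g\lambda_j\in\Z .
\end{equation}

\begin{lemma}\label{lem:index}
For every $\eta>0$ there is $G$ such that, for all $s\le r$ and all large $n$, all but a fraction $\eta$ of $K^s$ has index in $\{1,\ldots,G\}$.
\end{lemma}

\begin{proof}
Let $s\ge2$. In the first $r$ coordinates, $K^s$ fills a fraction of the cube $\{0,\ldots,n\}^{rs}$ that is bounded away from zero. Two different maximal minors $f_1,f_2$ are coprime polynomials. Poonen (2003, Lemma 5.1) proves that, for coprime integer polynomials, the upper density of the integer points where their values share a prime factor at least $P$ tends to $0$ as $P\to\infty$. For each of the finitely many smaller primes $\ell$, the density of points with $\ell^i\mid f_1$ tends to $0$ as $i\to\infty$, because the $\ell$-adic zero set of $f_1$ has measure zero. Since $g$ divides $f_1$ and $f_2$, the lemma follows.
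\end{proof}

For $u\in\R^d\setminus\{0\}$ define the slab $S_\delta(u)=\{x\in\Delta:|u\cdot x|\le\delta|u|\}$. Let $\sigma=\max_t|u_t-u_d|$. If the slab is nonempty, then $|u|\le\sqrt d\,(\delta|u|+2\sigma)$. For small $\delta$ this gives
\begin{equation}\label{eq:slab}
|u|\le4\sqrt d\,\sigma,\qquad\text{and hence}\qquad\mathrm{vol}\,S_\delta(u)\le C\delta .
\end{equation}

\begin{lemma}\label{lem:slab}
Let $\delta=\varepsilon n^{-r}$. For $1\le i\le d$, let $N_i(u)$ be the number of linearly independent $i$-tuples in $K\cap nS_\delta(u)$. There are $\varepsilon_0,C>0$, depending only on $d$, such that $\int_{|u|\le1}N_i(u)\,du\le C\varepsilon^i$ whenever $0<\varepsilon\le\varepsilon_0$.
\end{lemma}

\begin{proof}
By symmetry, consider only those $u$ with a nonempty slab and $\sigma=|u_1-u_d|$. Put
\[
\zeta=\frac{(u_2-u_d,\ldots,u_r-u_d,u_d)}{u_1-u_d},\qquad\hat k=(k_2,\ldots,k_r,n).
\]
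By (\ref{eq:slab}), $\zeta$ lies in a fixed cube of $\R^r$ with integer vertices, and $k\in nS_\delta(u)$ implies
\begin{equation}\label{eq:torus}
|k_1+\zeta\cdot\hat k|\le C\varepsilon n^{1-r}.
\end{equation}
Since $du=\sigma^r\,d(u_1-u_d)\,d\zeta$, it is enough to bound the expected number of independent tuples satisfying (\ref{eq:torus}) when $\zeta$ is uniform on the cube.

For such a tuple, $\hat k^1,\ldots,\hat k^i$ are independent too. Otherwise $\sum_j\lambda_j\hat k^j=0$ for integers $\lambda_j=O(n^{r-1})$, not all zero, because all minors of the vectors $(k^j_2,\ldots,k^j_r,1)$ are $O(n^{r-1})$. By (\ref{eq:torus}), the integer $\sum_j\lambda_jk^j_1$ is then $O(\varepsilon)$, so it is zero. This gives $\sum_j\lambda_jk^j=0$, a contradiction.

For independent integer vectors $\hat k^j$, the numbers $\zeta\cdot\hat k^j$ are independent and uniform modulo $1$. For small $\varepsilon$, (\ref{eq:torus}) allows at most one $k_1$ for each $\hat k$. So the expectation is at most $(n+1)^{(r-1)i}(2C\varepsilon n^{1-r})^i=O(\varepsilon^i)$.
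\end{proof}

In the next two proofs, integrals in $w$ are over all of $(\R^d)^m$. Fix a continuous $\rho:\R^d\to[0,1]$ that equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Put $\psi_0(w)=\prod_a\rho(w_a)$. The differences $w_e$ are linearly dependent when $m\ge3$. Nevertheless, weak limits of functions of their directions can be multiplied.

\begin{lemma}\label{lem:product}
For each pair $e$, let $f^n_e$ and $f_e$ be uniformly bounded measurable functions on $\R^d\setminus\{0\}$ that are constant on rays. If $f^n_e\to f_e$ weakly$^*$ in $L^\infty$ of the unit sphere for every $e$, then
\[
\int\psi_0(w)\prod_ef^n_e(w_e)\,dw\ \longrightarrow\ \int\psi_0(w)\prod_ef_e(w_e)\,dw .
\]
\end{lemma}

\begin{proof}
Replacing one factor at a time, it suffices to show that the integral tends to $0$ when the factor $f^n$ of one pair $\{a,b\}$ tends weakly$^*$ to $0$ and the other factors are bounded. In polar coordinates, the Fourier transform of $f^n\mathbf 1_{|u|\le4}$ at $z$ is
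\[
\int_{|\omega|=1}f^n(\omega)\,\Psi(z\cdot\omega)\,d\omega,\qquad\text{where}\quad\Psi(t)=\int_0^4s^{d-1}\exp(-ist)\,ds .
\]
The function $\Psi$ is bounded, continuous and vanishes at infinity. So the functions $\omega\mapsto\Psi(z\cdot\omega)$ depend continuously on $z$ in $L^1$ and tend to $0$ in $L^1$ as $|z|\to\infty$. They form a relatively compact set, on which weak$^*$ convergence is uniform. Hence the supremum $\alpha_n$ of the absolute value of the Fourier transform tends to $0$.

Now fix all rows except $w_a$ and $w_b$. No other factor involves both, so the remaining integral is $\iint f^n(w_a-w_b)h(w_a)h'(w_b)\,dw_a\,dw_b$, with $h,h'$ bounded and supported in the ball of radius $2$. By Plancherel's theorem its absolute value is at most $\alpha_n\|h\|_2\|h'\|_2=O(\alpha_n)$. Integrating over the other rows finishes the proof.
\end{proof}

\begin{lemma}\label{lem:simple}
The sum of $\beta(w)$ over the separated rigid tables that are not simple is $o(n^{rL})$.
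\end{lemma}

\begin{proof}
Call a list {\sl bad} if it is a basis of such a table. That table then has a tie $(y,e)$ with $y$ outside the span of $\{k^j:j\in J_e\}$.

Fix a proper pattern and a product $U=U_1\times\cdots\times U_L$ of closed balls in $\Delta$ that consists of admissible points. Finitely many such products cover all but an arbitrarily small part of the volume of $\Delta^L$, and hence of the lists. So it suffices to show that the number $b_n$ of bad lists in $nU$ is $o(n^{rL})$.

Fix $\eta>0$, the corresponding $G$ from Lemma \ref{lem:index}, and a small $\varepsilon>0$. Put $\delta=\varepsilon n^{-r}$. Below, $c$ and $C$ denote positive constants that depend only on $m$, $d$ and $U$. Define
\[
Z_j(u)=|K\cap n(U_j\cap S_\delta(u))|,\qquad X_e(u)=\prod_{j\in J_e}Z_j(u).
\]
In integrals over $w$, a function with subscript $e$ is evaluated at $w_e$, and one with subscript $j$ at $w_{e_j}$.

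\step{Step 1: first moments.} Let $\gamma_j(u)=\lim_{\delta\to0}\delta^{-1}\mathrm{vol}(U_j\cap S_\delta(u))$. The limit exists because $U_j$ is a ball of dimension at least two. By (\ref{eq:slab}) the quotients are at most $C$. Put $\Gamma_e=\varepsilon^{s_e}\prod_{j\in J_e}\gamma_j$, so that $\Gamma_e\le C\varepsilon^{s_e}$. We claim that, for every continuous $\psi$ with compact support,
\begin{equation}\label{eq:moment}
\int\psi X_e\to\int\psi\,\Gamma_e\qquad\text{and}\qquad\int\psi\prod_eX_e\to\int\psi\prod_e\Gamma_e .
\end{equation}
For $J\subseteq\{1,\ldots,L\}$ and $x\in\prod_{j\in J}U_j$, let
\[
I_\delta(x)=\delta^{-|J|}\int\psi(w)\prod_{j\in J}\mathbf 1\big[\,|w_{e_j}\cdot x^j|\le\delta|w_{e_j}|\,\big]\,dw .
\]
The forms $w_{e_j}\cdot x^j$ are independent. Near a given $x$, complete them to linear coordinates by adding fixed forms, and substitute $w_{e_j}\cdot x^j=\delta t_j$. The new integrand is bounded, has bounded support, and converges almost everywhere when $\delta\to0$ and the point converges to $x$. By dominated convergence and compactness, $I_\delta$ converges uniformly to a continuous function $I_0$. Riemann sums now give
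\[
\int\psi\prod_{j\in J}Z_j=\delta^{|J|}\sum_{k^j\in K\cap nU_j,\ j\in J}I_\delta\big((k^j/n)_{j\in J}\big)\ \longrightarrow\ \varepsilon^{|J|}\int I_0(x)\,dx .
\]
By Fubini's theorem and dominated convergence, $\int I_0=\lim\int I_\delta=\int\psi\prod_{j\in J}\gamma_j$. Taking $J=J_e$ and $J=\{1,\ldots,L\}$ proves (\ref{eq:moment}).

\step{Step 2: one pair.} The function $X_e(u)$ counts tuples $(k^j)_{j\in J_e}$. Let $Y_e(u)$ count those among them that have index at most $G$ and whose span contains all of $K\cap nS_\delta(u)$. (If $J_e=\emptyset$, there is one empty tuple, with span $\{0\}$.) By compactness of $U$, the coefficients in (\ref{eq:index}) are at most $C$ in absolute value. So if $Y_e(u)>0$, the size of $K\cap nS_\delta(u)$ is bounded in terms of $G$. Thus $Y_e$ is bounded uniformly in $n$ and $u$.

By Step 1, each tuple contributes at most $C\delta^{s_e}$ to $\int\psi_0X_e$. At most $\eta M^{s_e}$ tuples have index above $G$. The tuples that fail the span condition number at most $N_{s_e+1}(u)$. By Lemma \ref{lem:slab}, for large $n$,
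\begin{equation}\label{eq:onepair}
\int\psi_0\,(X_e-Y_e)\le C\varepsilon^{s_e}(\eta+\varepsilon).
\end{equation}

\step{Step 3: all pairs.} Every sequence of values of $n$ has a subsequence along which each $Y_e$ converges weakly$^*$ on the sphere, say to $H_e$. Extend $H_e$ to be constant on rays. By (\ref{eq:moment}) and (\ref{eq:onepair}), $0\le H_e\le\Gamma_e$ almost everywhere and $\int\psi_0(\Gamma_e-H_e)\le C\varepsilon^{s_e}(\eta+\varepsilon)$. Since $\sum_es_e=L$,
\[
\prod_e\Gamma_e-\prod_eH_e\le C\sum_e\varepsilon^{L-s_e}(\Gamma_e-H_e).
\]
Applying (\ref{eq:moment}) to the $X_e$ and Lemma \ref{lem:product} to the $Y_e$, we conclude that
\begin{equation}\label{eq:allpairs}
\limsup_{n\to\infty}\int\psi_0\Big(\prod_eX_e-\prod_eY_e\Big)\le C\varepsilon^L(\eta+\varepsilon).
\end{equation}

\step{Step 4: bad lists.} Take a bad list in $nU$, and scale its table $w^*$ so that $\max_a|w^*_a|=1$. By compactness, all $|w^*_e|$ are bounded away from zero. Consider the tables $w$ within distance $c\delta$ of the $(d+1)$-dimensional set
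\[
\{\theta w^*+(v,\ldots,v):\ \tfrac14\le\theta\le\tfrac12,\ |v|\le\tfrac14\}.
\]
Since $md-(d+1)=L$, they have volume at least $\delta^L/C$. If $c$ is small, each of them has $\psi_0(w)=1$, and $S_\delta(w_e)$ contains every $x\in\Delta$ with $w^*_e\cdot x=0$. At such a $w$, the list is counted by $\prod_eX_e$. Because of its extra tie, it is not counted by $\prod_eY_e$. So the integral in (\ref{eq:allpairs}) is at least $b_n\varepsilon^Ln^{-rL}/C$. Hence $\limsup b_nn^{-rL}\le C(\eta+\varepsilon)$, and $\eta$ and $\varepsilon$ can be taken arbitrarily small.
\end{proof}

\subsection{Proof of Theorem \ref{theo:count}}

We use the following facts about a finite family of nonzero linear forms of rank $L$ on $\R^L$. Their kernels cut $\R^L$ into open regions. The number of regions on which a generic linear function is positive is the absolute value $\mu$ of the M\"obius invariant of their lattice of flats (Greene and Zaslavsky, 1983). So $\mu$ depends only on the linear dependencies among the forms. It is at least $1$ and at most the number of bases (Rota, 1964). Write $\mu(w)$ for this number when the forms are the tie equations of a rigid table $w$, regarded as forms on $W/\R w$.

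\medskip
\begin{proof}
{\sc Step 1: reduction to simple tables.} We show that
\begin{equation}\label{eq:reduce}
F(n)=\sum_{w\text{ simple}}1+o(M^L),\qquad V(n)=\sum_{w\text{ simple}}\mu(w)+o(M^L).
\end{equation}
The first formula follows from (\ref{eq:nonsep}) and Lemma \ref{lem:simple}.

For the second, associate with each strict scoring rule the closed cone of tables in $W$ under which it always picks a top scorer. These are the normal cones at the vertices of $\mathcal P$ under full support. They are pointed, and their extreme rays are rigid tables.

Only $O(M^{L-1})$ cones contain a nonzero point of a given linear hyperplane $\{h=0\}$. Indeed, the interior of such a cone meets $\{h=0\}$ or one of the hyperplanes $\{h=\pm\theta h_i\}$, where the $h_i$ are the coordinates of $W$ and $\theta>0$ is small. The $O(M)$ equations $v_e\cdot k=0$ cut each of these $L$-dimensional spaces into $O(M^{L-1})$ relatively open pieces, and each piece meets the interior of at most one cone.

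Choose a linear form $h$ that vanishes at no rigid table, and scale the rigid tables so that $|h(w)|=1$. Choose a generic linear form $z$. Let $\nu(w)$ be the number of cones whose section by $\{h=h(w)\}$ has its minimum of $z$ at $w$. Each cone is counted at most twice. Apart from $O(M^{L-1})$ exceptions, all nonzero tables in a cone are separated and have $h\ne0$. Such a cone has one nonempty section, which is a polytope, so it is counted exactly once. Hence
\[
V(n)=\sum_{w\text{ rigid and separated}}\nu(w)+O(M^{L-1}).
\]
Near $w$, each section containing $w$ is a union of closed regions cut out by the tie equations of $w$. So $\nu(w)\le\mu(w)\le\beta(w)$. If $w$ is simple, at most two alternatives are on top at any $k$. Different regions then give different rules, and convexity of the sections gives $\nu(w)=\mu(w)$. Lemma \ref{lem:simple} now yields (\ref{eq:reduce}).

Give each list the weight $\phi=\sum1/\beta(w)$ for the first formula and $\phi=\sum\mu(w)/\beta(w)$ for the second, summing over the simple tables of which it is a basis. Then $0\le\phi\le2$, and each sum in (\ref{eq:reduce}) is the total weight of all lists. It remains to show that the average of $\phi$ over $K^L$ converges for every proper pattern, and that some limit is positive.

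\step{Step 2: generic points.} Fix a proper pattern. Let $\lambda$ be a rational vector supported on one set $J_e$, with sum $1$, and put $y(x)=\sum_j\lambda_jx^j$. We claim that, for almost every $x$,
\begin{equation}\label{eq:generic}
y(x)\text{ has no zero coordinate, and }w_f(x)\cdot y(x)\ne0\text{ for every pair }f\ne e .
\end{equation}
The first part is clear. For the second, it suffices to show that the polynomial $w_f(x)\cdot y(x)$ is not identically zero. Start from an admissible $x$, and perturb $w(x)$ to a table $v$ with $v_e,v_f$ independent. Each $w_{e_j}(x)$ is a non-constant function on $\Delta$, so we can move each $x^j$ slightly to get $v_{e_j}\cdot x^j=0$. Now $w(x)$ is a nonzero multiple of $v$. This stays true when some $x^j$ with $\lambda_j\ne0$ moves slightly within $\Delta\cap v_e^\perp$. The resulting points $y(x)$ span $v_e^\perp$, so $v_f$ does not vanish on all of them. This proves the claim. As there are countably many $\lambda$, almost every $x$ satisfies (\ref{eq:generic}) for all of them.

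\step{Step 3: convergence.} Fix $\eta$ and $G$ as in Lemma \ref{lem:index}, and let $R=G!$. We define a function $\Phi$ of $x\in\Delta^L$ and residues $\bar k^1,\ldots,\bar k^L\in(\Z/R\Z)^r$. If $w(x)$ is not separated, set $\Phi=0$. Otherwise, consider each of the tables $\pm w(x)$ under which $e_j$ is on top at $x^j$ for all $j$. For that table, collect the vectors $\lambda\in R^{-1}\Z^L$ such that
\begin{enumerate}
\item[(i)] $\lambda$ is supported on one set $J_e$ and has sum $1$;
\item[(ii)] $\sum_j\lambda_jx^j$ lies in $\Delta$, and $e$ is on top there;
\item[(iii)] $\sum_j(R\lambda_j)\bar k^j\equiv0\pmod R$.
\end{enumerate}
This is a finite family that contains the unit vectors. Let $\beta$ be its number of ordered bases and $\mu$ its absolute M\"obius invariant. Let $\Phi$ be the sum of $1/\beta$, respectively $\mu/\beta$, over the tables considered.

Near an admissible $x$, only finitely many $\lambda$ can satisfy (i) and (ii). By (\ref{eq:generic}), for fixed residues, $\Phi$ is locally constant at almost every $x$. It also takes values in $[0,2]$. For uniform $k\in K$, the point $k/n$ and the residue of the first $r$ coordinates of $k$ are asymptotically independent and uniform. Hence the average of $\Phi$ over lists converges.

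Suppose a list is not bad and every tuple $(k^j)_{j\in J_e}$ has index at most $G$. By (\ref{eq:index}), the collected vectors are then exactly the tie equations of the corresponding table, written in the basis given by the list. So $\Phi=\phi$. By Lemmas \ref{lem:index} and \ref{lem:simple}, the averages of $\Phi$ and $\phi$ differ by at most $m^2\eta+o(1)$. Since $\eta$ is arbitrary, the average of $\phi$ converges.

\step{Step 4: positivity.} As $r\ge2$, there are affine functions $\xi,\chi$ on $\Delta$ such that the image of the interior under $(\xi,\chi)$ contains $[0,m^2]^2$. Define a separated table by
\[
w_m=0,\qquad w_a\cdot x=2a\,\xi(x)-a^2-\chi(x)\quad(a<m,\ x\in\Delta).
\]
Where $(\xi,\chi)=(a,a^2)$, the total of $b<m$ is $-(a-b)^2$, so exactly $a$ and $m$ are on top. For each $a<m$, choose $r$ independent points near such a point at which this is still so. Where $(\xi,\chi)=(a+\frac12,0)$ with $a\le m-2$, exactly $a$ and $a+1$ are on top, with total $a(a+1)$. Choose one such interior point for each $a\le m-2$.

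This gives $r(m-1)+m-2=L$ equations. The first group forces $v_a=\theta_aw_a$, and the second forces $\theta_a=\theta_{a+1}$. So the equations are independent, and the chosen points form an admissible $x$. By continuity, every list of this pattern with $(k^j/n)_j$ in a small neighborhood of $x$ is a basis of a separated rigid table. These lists are a fraction of $K^L$ that is bounded away from zero. By Lemmas \ref{lem:index} and \ref{lem:simple}, for a suitable $G$ and large $n$, at least half of them are bases of simple tables and have all indices at most $G$. By (\ref{eq:index}) those tables have a bounded number of ties, so $\phi$ is bounded away from zero on these lists.

Thus $c_{m,d}>0$, and $c'_{m,d}\ge c_{m,d}$ because $\mu\ge1$. The last statement of the theorem follows from (\ref{eq:nonsep}).
\end{proof}

\subsection{Proof of Theorem \ref{theo:three}}

\begin{proof}
Here $L=5$, so the spaces $E_e(w)$ of a simple table have dimensions $2,2,1$. Let $a$ be the alternative common to the two pairs of dimension $2$, and let $b<c$ be the others. The table has a basis with pattern $(ab,ab,ac,ac,bc)$. Since it never has three alternatives on top, it has the form (\ref{eq:tripod}). With (\ref{eq:reduce}), this proves the first claim.

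\step{Step 1: the arithmetic factor.} The ties of $\{a,b\}$ are the $h\ge2$ lattice points of a segment. Two of them have index $i$ exactly when they are $i$ steps apart. The same holds for the $h'$ ties of $\{a,c\}$. A generic linear function is positive on $h-1$ of the sectors cut out by $h$ concurrent lines in a plane, so the direct sum structure gives $\mu(w)=(h-1)(h'-1)$.

Put $\omega_F(1)=\omega_V(1)=\frac12$ and $\omega_F(2)=-\frac12$, and let all other values of $\omega_F,\omega_V$ be $0$. Summed over ordered pairs of the $h$ points, $\omega_V(g)$ gives $h-1$ and $\omega_F(g)$ gives $(h-1)-(h-2)=1$. By (\ref{eq:reduce}) and Lemma \ref{lem:simple}, each of $F(n)$ and $V(n)$ therefore equals
\[
\sum\omega\big(g(k^1,k^2)\big)\,\omega\big(g(k^3,k^4)\big)+o(M^5),
\]
with the corresponding $\omega$. The sum runs over the three choices of $a$ and the lists of the above pattern that are bases of separated tables.

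The index of a random pair equals $i$ with limiting probability $6/(\pi^2i^2)$. It is asymptotically independent of the positions $k^j/n$, since by Lemma \ref{lem:index} it is determined by residues up to an arbitrarily small error. The limiting means of $\omega_F$ and $\omega_V$ are thus $9/(4\pi^2)$ and $3/\pi^2$. Let $P$ be the probability that five uniform points $x^1,\ldots,x^5$ of $\Delta$ satisfy the two separation conditions preceding (\ref{eq:tripod}). For points in general position, these conditions say exactly that the listed pairs are on top under one of $\pm w(x)$. Hence
\begin{equation}\label{eq:const}
F(n)\sim3P\Big(\frac9{4\pi^2}\Big)^2M^5,\qquad V(n)\sim3P\Big(\frac3{\pi^2}\Big)^2M^5 .
\end{equation}

\step{Step 2: the geometric factor.} Suppose the conditions hold, and use the totals of $b$ and $c$ as affine coordinates. Then $x^5=(1,1)$, the points $x^1,x^2$ lie on one negative half-axis, and $x^3,x^4$ lie on the other. So the convex hull is a triangle with two points inside, and the line through the inner points separates $x^5$ from the other two vertices.

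Conversely, take a triangle with two inner points in general position. The line through the inner points cuts off one vertex, which must be $x^5$. The other four points form a convex quadrilateral. The pairs $\{x^1,x^2\}$ and $\{x^3,x^4\}$ must be its two sides that join an inner point to a vertex, and this choice satisfies the conditions. So exactly $8$ of the $120$ labelings do.

The hull is a triangle with probability $\binom53E[\alpha^2]$, where $\alpha=|\det(x^1,x^2,x^3)|$ is the relative area of a random triangle in $\Delta$. The matrix $E[xx^\top]$ has diagonal entries $\frac16$ and other entries $\frac1{12}$. Therefore $E[\alpha^2]=3!\det E[xx^\top]=\frac1{72}$, and
\[
P=\frac{10}{72}\cdot\frac8{120}=\frac1{108}.
\]
Substituting this and $M\sim n^2/2$ in (\ref{eq:const}) completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:unan}}

\begin{proof}
In $\mathcal P$, replace each summand by $B(k)\,\mathrm{conv}\{k^{(a)}:a\in A(k)\}$. For $n>d$, the count vectors with all types present span $\R^d$. So the dimension under full support is still $L+1$, and the proof of Theorem \ref{theo:main} applies unchanged.

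The two notions of tie agree when all types are present. Hence a table that is rigid in only one of the two senses has a basis containing a count vector with a zero entry. There are $O(n^{r-1})$ such vectors, and so $O(n^{r-1}M^{L-1})=O(n^{\kappa-1})$ such tables.
\end{proof}

\section*{References}
{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Aviran, S. and S. Onn (2002): ``Momentopes, the complexity of vector partitioning, and Davenport--Schinzel sequences,'' {\sl Discrete and Computational Geometry}, 27.

Blackwell, D. (1953): ``Equivalent comparisons of experiments,'' {\sl Annals of Mathematical Statistics}, 24.

Border, K. C. (1991): ``Implementation of reduced form auctions: a geometric approach,'' {\sl Econometrica}, 59.

Brandenburg, M.-C., G. Loho and G. Mont\'ufar (2024): ``The real tropical geometry of neural networks,'' arXiv:2403.11871.

Cai, Y., C. Daskalakis and S. M. Weinberg (2012): ``Optimal multi-dimensional mechanism design: reducing revenue to welfare maximization,'' arXiv:1207.5518.

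Ekedahl, T. (1991): ``An infinite version of the Chinese remainder theorem,'' {\sl Commentarii Mathematici Universitatis Sancti Pauli}, 40.

Goeree, J. K. and A. Kushnir (2023): ``A geometric approach to mechanism design,'' {\sl Journal of Political Economy Microeconomics}, 1.

Gopalan, P., N. Nisan and T. Roughgarden (2018): ``Public projects, Boolean functions, and the borders of Border's theorem,'' {\sl ACM Transactions on Economics and Computation}, 6.

Greene, C. and T. Zaslavsky (1983): ``On the interpretation of Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon partitions, and orientations of graphs,'' {\sl Transactions of the American Mathematical Society}, 280.

Johansen, S. (1974): ``The extremal convex functions,'' {\sl Mathematica Scandinavica}, 34.

Koplowitz, J., M. Lindenbaum and A. Bruckstein (1990): ``The number of digital straight lines on an $N\times N$ grid,'' {\sl IEEE Transactions on Information Theory}, 36.

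Kranakis, E. and M. Pocchiola (1994): ``Counting problems relating to a theorem of Dirichlet,'' {\sl Computational Geometry}, 4.

Lang, X. (2022): ``Reduced-form budget allocation with multiple public alternatives,'' {\sl Social Choice and Welfare}, 59.

Lang, X. and D. Mishra (2024): ``Symmetric reduced-form voting,'' {\sl Theoretical Economics}, 19, 605--634; arXiv:2207.09253.

Lov\'asz, L. and B. Szegedy (2006): ``Limits of dense graph sequences,'' {\sl Journal of Combinatorial Theory, Series B}, 96.

Onn, S. and L. J. Schulman (2001): ``The vector partition problem for convex objective functions,'' {\sl Mathematics of Operations Research}, 26.

Poonen, B. (2003): ``Squarefree values of multivariable polynomials,'' {\sl Duke Mathematical Journal}, 118; arXiv:math/0203292.

Rota, G.-C. (1964): ``On the foundations of combinatorial theory I: theory of M\"obius functions,'' {\sl Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete}, 2.
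\par}

\end{document}
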